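\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dec}{\mathcal{D}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bQ}{\mathbf{Q}}

\begin{document}

\title[Decoupling for two quadratic forms by counting]{Decoupling for two quadratic forms in three variables: a short proof by counting}
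\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp decoupling inequality of Guo, Oh, Roos, Yung, and Zorin-Kranich for the surface $(r,s,t,r^2,s^2+rt)$.
At the critical exponent $p=4$, it rests only on Plancherel's theorem and a count of lattice points under a hyperbola, and it gives an explicit subpolynomial loss.
We also recover their classification of decoupling exponents for pairs of quadratic forms in three variables.
\end{abstract}

\maketitle

\section{Introduction}

Let us first define the decoupling constants.
Let $\bQ=(Q_1,\dots,Q_n)$ be a tuple of real quadratic forms on $\R^d$, and write $\abs{\cdot}$ for the maximum norm.
For a dyadic number $\delta\in(0,1)$, let $\Part(\delta)$ be the set of dyadic cubes of side $\delta$ in $[0,1]^d$.
To each $\Box\in\Part(\delta)$ we attach the frequency region
\[
U_\Box=\{(\bt,\bQ(\bt)+\eta) : \bt\in\Box,\ \abs{\eta}\le\delta^2\}\subset\R^{d+n}.
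\]
For $2\le p\le\infty$, we write $\Dec_{\bQ}(\delta,p)$ for the best constant $D$ in the inequality
\begin{equation}\label{eq:def}
\norm[\Big]{\sum_{\Box\in\Part(\delta)}f_\Box}_p\le D\Big(\sum_{\Box\in\Part(\delta)}\norm{f_\Box}_p^p\Big)^{1/p},
\qquad \supp\widehat{f_\Box}\subset U_\Box,
\end{equation}
with the usual change when $p=\infty$.
The \emph{decoupling exponent} $\gamma_{\bQ}(p)$ is the infimum of all $\gamma\ge0$ with $\Dec_{\bQ}(\delta,p)\lesssim\delta^{-\gamma}$.
Our subject is the case of a pair $\bQ=(P,Q)$ in three variables $\bt=(r,s,t)$.

\subsection{Previous results}
For the parabola, the decoupling theorem of Bourgain and Demeter \cite[Theorem 1.1]{BD15} and H\"older's inequality give
\begin{equation}\label{eq:parabola}
\gamma_{r^2}(4)\le\tfrac14,\qquad \gamma_{r^2}(6)\le\tfrac13 .
\end{equation}
For forms in two variables, the same authors proved in \cite[Theorem 1.1]{BD17} and \cite[Theorem 1.2]{BD16} that
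\begin{equation}\label{eq:two-var}
\gamma_{s^2\pm t^2}(4)\le\tfrac12,\qquad \gamma_{s^2\pm t^2}(6)\le1,\qquad \gamma_{rs,r^2}(6)\le\tfrac23 .
\end{equation}
A pair $(P,Q)$ in three variables is called \emph{non-degenerate} if
\begin{gather}
\det(\nabla P,\nabla Q,w)\not\equiv0\quad\text{for each } w\in\R^3\setminus\{0\},\label{eq:det}\\
\text{no real linear form divides both $P$ and $Q$.}\label{eq:factor}
\end{gather}
For such pairs, Demeter, Guo, and Shi \cite{DGS19} (see also \cite{GZ20}) showed that
\begin{equation}\label{eq:DGS}
\gamma_{P,Q}(p)\le\max\big(\tfrac32-\tfrac3p,\ 3-\tfrac{10}p\big).
\end{equation}

The degenerate pairs were settled by Guo, Oh, Roos, Yung, and Zorin-Kranich \cite{GORYZ23}, to whom Theorem~\ref{thm:class} and inequality \eqref{eq:main} below are due.
A second proof is contained in the work of Guo, Oh, Zhang, and Zorin-Kranich \cite{GOZZ23}, which treats all tuples of quadratic forms by means of scale-dependent Brascamp--Lieb inequalities.
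We are not aware of any other proof, and we use no result from these two papers.

\subsection{Classification of pairs $(P,Q)$}
We write $(P,Q)\equiv(P',Q')$ if one pair turns into the other under an invertible linear change of the variables and an invertible linear recombination of the two forms.
This preserves \eqref{eq:det} and \eqref{eq:factor}, as well as the decoupling exponent (Remark~\ref{rem:equiv}).

\begin{theorem}\label{thm:class}
Let $P,Q$ be linearly independent quadratic forms in three variables.
Suppose that no linear change of variables makes both of them independent of the same variable.
Then we are in exactly one of the following cases, where $2\le p\le\infty$.
\begin{enumerate}
\item The pair is non-degenerate, and equality holds in \eqref{eq:DGS}.
\item Only \eqref{eq:factor} fails. Then $(P,Q)\equiv(rs,rt)$, and
\[
\gamma_{P,Q}(p)=\max\big(2-\tfrac4p,\ 3-\tfrac{10}p\big).
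\]
\item Only \eqref{eq:det} fails. Then $(P,Q)\equiv(r^2,s^2\pm t^2)$ or $(P,Q)\equiv(r^2,s^2+rt)$, and
\[
\gamma_{P,Q}(p)=\max\big(\tfrac32-\tfrac3p,\ \tfrac52-\tfrac7p,\ 3-\tfrac{10}p\big).
\]
\end{enumerate}
\end{theorem}

\subsection{The main decoupling inequality}
The difficult part of Theorem~\ref{thm:class}, and the main result of \cite{GORYZ23}, is the upper bound for the last normal form.

\begin{theorem}\label{thm:main}
Let $(P,Q)=(r^2,s^2+rt)$. For all $\epsilon>0$ and all dyadic $\delta\in(0,1)$,
\begin{equation}\label{eq:main}
\Dec_{P,Q}(\delta,p)\lesssim_{\epsilon,p}
\begin{cases}
\delta^{-(\frac32-\frac3p)-\epsilon}, & 2\le p\le4,\\
\delta^{-(\frac52-\frac7p)-\epsilon}, & 4\le p\le6,\\
\delta^{-(3-\frac{10}p)-\epsilon}, & 6\le p\le\infty.
\end{cases}
\end{equation}
Moreover, for $\delta\le1/4$ and an absolute constant $C$,
\begin{equation}\label{eq:quant}
\Dec_{P,Q}(\delta,4)\le\delta^{-3/4}\exp\Big(C\sqrt{\log(1/\delta)\log\log(1/\delta)}\Big).
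\end{equation}
\end{theorem}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:count} and~\ref{sec:main}, with two routine facts deferred to the appendix.
The case $p=4$ uses no earlier decoupling theorem.
The case $p=6$ uses the second bound in \eqref{eq:parabola}, which it also implies (Remark~\ref{rem:BD}).
Sections~\ref{sec:other} and~\ref{sec:lower} supply the rest of Theorem~\ref{thm:class}, and only they rely on \eqref{eq:two-var} and \eqref{eq:DGS}.

\subsection{Novelty of the proof}
From \cite[Section 5]{GORYZ23} we take the plan of refining the frequency boxes alternately in $s$ and in $(r,t)$.
In that paper, each of the two steps needs a decoupling theorem of its own.
One is the small ball inequality for the parabola from \cite[Lemma 4.2]{GLY21}.
The other is an inequality on thin slabs for the surface $(r,t,r^2,rt)$, whose proof combines a bilinear estimate, the Bourgain--Guth argument \cite{BG11}, anisotropic rescaling, and a separate induction on scales.
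Both are then carried over to $\R^5$ by rescaling and slicing.

Here all of this is replaced by one count.
We expand the fourth power and ask which quadruples of boxes can contribute.
Their frequencies lie over a parallelogram, whose sides $u,v\in\R^3$ satisfy
\[
\abs{u_rv_r}\lesssim\delta^2,\qquad \abs{2u_sv_s+u_rv_t+u_tv_r}\lesssim\delta^2 .
\]
Counting the solutions with $\delta$-cubes in a single step gives about $\delta^{-4}$, whereas we need $\delta^{-3}$.
However, on boxes of suitable shape the second condition becomes a bound on a single product: $u_sv_s$ in one step, and $u_rv_t$ in the other.
Each step therefore amounts to counting lattice points under a hyperbola, which costs only a logarithm.

Expanding an even power in this way is a classical device that goes back to Fefferman \cite{Fef73} and C\'ordoba \cite{Cor82}.
It is used to pass from counting to decoupling in \cite{GGPRY21}, and related orthogonality arguments appear in \cite{CDW26}.
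A count of the integer solutions for our surface, by a divisor argument, is given as motivation in \cite[Section 4]{GORYZ23}.

\section{A counting argument}\label{sec:count}

Let $(g_\alpha)$ be a finite family of Schwartz functions with compact Fourier supports.
Call a tuple of indices $(\alpha_1,\dots,\alpha_{2k})$ \emph{resonant} if
\[
\xi_1+\dots+\xi_k=\xi_{k+1}+\dots+\xi_{2k}
\quad\text{for some }\xi_j\in\supp\widehat{g_{\alpha_j}}.
\]

\begin{lemma}\label{lem:schur}
If each index is the first entry of at most $M$ resonant $2k$-tuples, then
\[
\norm[\Big]{\sum_\alpha g_\alpha}_{2k}^{2k}\le M\sum_\alpha\norm{g_\alpha}_{2k}^{2k}.
\]
\end{lemma}

\begin{proof}
Expand the left-hand side into the integrals $\int g_{\alpha_1}\cdots g_{\alpha_k}\overline{g_{\alpha_{k+1}}\cdots g_{\alpha_{2k}}}$.
By Plancherel's theorem, only resonant tuples contribute.
By the inequality of arithmetic and geometric means, each integral has modulus at most $\frac1{2k}\sum_j\norm{g_{\alpha_j}}_{2k}^{2k}$.
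Resonance is preserved by permuting either half of a tuple and by exchanging the halves, so each index occurs at most $M$ times in any given position.
\end{proof}

\begin{lemma}\label{lem:hyperbola}
Let $L\ge2$.
There are $O(L\log L)$ points $(\mu,\nu)\in\Z^2\cap[-L,L]^2$ for which some $(x,y)\in\R^2$ satisfies $\abs{x-\mu}\le2$, $\abs{y-\nu}\le2$, and $\abs{xy}\le12L$.
\end{lemma}

\begin{proof}
The points with $\abs{\mu}\le3$ number $O(L)$.
If $\abs{\mu}\ge4$, then $\abs{x}\ge\abs{\mu}/2$, and so $\abs{\nu}\le2+24L/\abs{\mu}$.
Now sum over $\mu$.
\end{proof}

\section{Sharp decouplings for the surface $(r,s,t,r^2,s^2+rt)$}\label{sec:main}

Interpolation requires slightly larger frequency regions, so we work with these from the start.

\begin{notation}\label{not:E}
For a box $\alpha$, let $2\alpha$ be the concentric box with doubled sides. Put
\[
U_\Box^*=\{(\bt,\bQ(\bt)+\eta):\bt\in2\Box,\ \abs{\eta}\le2\delta^2\},
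\]
and let $\Dec^*(\delta,p)$ be the best constant in \eqref{eq:def} for Schwartz functions $f_\Box$ with Fourier support in $U_\Box^*$.
Fix such functions.
For dyadic $a,b,c\in[\delta,1]$, partition $[0,1]^3$ into dyadic boxes $\alpha$ of size $a\times b\times c$, and set
\[
f_\alpha=\sum_{\Box\subset\alpha}f_\Box,\qquad E_p(a,b,c)=\sum_\alpha\norm{f_\alpha}_p^p .
\]
Every point of $\supp\widehat{f_\alpha}$ has the form $(\bt,\bQ(\bt)+\eta)$ with $\bt\in2\alpha$ and $\abs{\eta}\le2\delta^2$.
\end{notation}

In this section $\bQ=(r^2,s^2+rt)$.
Plancherel's theorem gives $\Dec^*(\delta,2)\lesssim1$, since the sets $U_\Box^*$ have bounded overlap.
By Lemma~\ref{lem:interp}, the bound \eqref{eq:main} follows once we show that
\begin{equation}\label{eq:goal}
E_4(1,1,1)\lesssim_\epsilon\delta^{-3-\epsilon}E_4(\delta,\delta,\delta),
\qquad
E_6(1,1,1)\lesssim_\epsilon\delta^{-8-\epsilon}E_6(\delta,\delta,\delta).
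\end{equation}
Indeed, the exponent in \eqref{eq:main} is the piecewise linear function of $1/p$ that takes the values $0,\frac34,\frac43,3$ at $p=2,4,6,\infty$.

\subsection{The case $p=4$}
We will iterate the following pair of estimates.

\begin{proposition}\label{prop:steps}
Let $L\ge2$ be a power of $2$, and let $h$ be dyadic with $L\delta\le h\le1/L$.
Then, with an absolute constant $C_0\ge2$,
\begin{align}
E_4(Lh,Lh,h)&\le C_0\,L\log L\cdot E_4(Lh,h,h),\label{eq:s}\\
E_4(Lh,h,h)&\le C_0\,L^2\log L\cdot E_4(h,h,h/L).\label{eq:rt}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p=4$, assuming Proposition~\ref{prop:steps}]
By H\"older's inequality, cutting each box into at most $M$ pieces costs a factor of at most $M^3$.
We claim that, for every $L$ as above,
\begin{equation}\label{eq:iterated}
E_4(1,1,1)\le L^{18}\,(C_0\log L)^{2\log(1/\delta)/\log L}\,\delta^{-3}\,E_4(\delta,\delta,\delta).
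\end{equation}
If $\delta>1/L$, H\"older's inequality suffices.
Otherwise, let $J\ge0$ be the largest integer with $L^{-J-1}\ge\delta$.
We cut the unit cube into $L$ slabs and then apply \eqref{eq:s} and \eqref{eq:rt} with $h=L^{-1},\dots,L^{-J}$.
This gives
\[
E_4(1,1,1)\le L^3E_4(1,1,L^{-1})\le L^3\,(C_0\log L)^{2J}L^{3J}\,E_4(L^{-J},L^{-J},L^{-J-1}).
\]
Each of the last boxes contains at most $L^5$ cubes of side $\delta$, and $L^J\le1/\delta$.
Hence \eqref{eq:iterated} holds.

Choosing $L$ so large that $(C_0\log L)^2\le L^\epsilon$ yields the first bound in \eqref{eq:goal}.
Choosing $\log L\approx\sqrt{\log(1/\delta)\log\log(1/\delta)}$ instead yields \eqref{eq:quant}, by Lemma~\ref{lem:interp} with $p_0=p_1=4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:steps}]
In both estimates, we fix a box $\beta$ from the left-hand side and write $f_\beta=\sum_{\alpha\subset\beta}f_\alpha$, with boxes $\alpha$ from the right-hand side.
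By Lemma~\ref{lem:schur}, it suffices to count the resonant quadruples $(\alpha_1,\dots,\alpha_4)$ with a given $\alpha_1$.

For such a quadruple, choose $\xi_j=(\bt_j,\bQ(\bt_j)+\eta_j)\in\supp\widehat{f_{\alpha_j}}$ with $\xi_1+\xi_2=\xi_3+\xi_4$, and put
\[
u=(u_r,u_s,u_t)=\bt_3-\bt_1,\qquad v=(v_r,v_s,v_t)=\bt_4-\bt_1 .
\]
The first three coordinates give $\bt_2=\bt_1+u+v$.
Thus $\alpha_3$ and $\alpha_4$ determine $\alpha_2$ up to $O(1)$ choices.
The last two coordinates give $\abs{\bQ(u+v)-\bQ(u)-\bQ(v)}\le8\delta^2$, that is,
\begin{equation}\label{eq:res}
\abs{u_rv_r}\le4\delta^2,\qquad \abs{2u_sv_s+u_rv_t+u_tv_r}\le8\delta^2 .
\end{equation}

Let $\mu,\nu\in\Z^3\cap[-L,L]^3$ be the positions of $\alpha_3,\alpha_4$ relative to $\alpha_1$, measured in units of the side lengths of the small boxes.
In these units, $u$ is within $2$ of $\mu$, and $v$ is within $2$ of $\nu$, in every coordinate.
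Also, each coordinate of $u$ and $v$ is at most twice the corresponding side of $\beta$ in absolute value.
It remains to count the pairs $(\mu,\nu)$.

\emph{Proof of \eqref{eq:s}.}
Here $\beta$ has size $Lh\times Lh\times h$ and is cut only in $s$, so only $\mu_s$ and $\nu_s$ can be non-zero.
By \eqref{eq:res},
\[
2\abs{u_sv_s}\le\abs{u_rv_t}+\abs{u_tv_r}+8\delta^2\le16Lh^2 .
\]
Lemma~\ref{lem:hyperbola} with $(x,y)=(u_s/h,v_s/h)$ leaves $O(L\log L)$ choices for $(\mu_s,\nu_s)$.

\emph{Proof of \eqref{eq:rt}.}
Here $\beta$ has size $Lh\times h\times h$ and is cut in $r$ and $t$, so $\mu_s=\nu_s=0$.
By \eqref{eq:res}, one of $\abs{u_r},\abs{v_r}$ is at most $2\delta\le h$.
Exchanging $\alpha_3$ and $\alpha_4$ if necessary, which costs a factor $2$ in the count, we may assume $\abs{v_r}\le h$.
Then $\abs{\nu_r}\le3$, and \eqref{eq:res} gives
\[
\abs{u_rv_t}\le2\abs{u_sv_s}+\abs{u_tv_r}+8\delta^2\le12h^2 .
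\]
Lemma~\ref{lem:hyperbola} with $(x,y)=(u_r/h,Lv_t/h)$ leaves $O(L\log L)$ choices for $(\mu_r,\nu_t)$.
Finally, there are $O(L)$ choices for $\mu_t$.
\end{proof}

\subsection{The case $p=6$}
We decouple in $t$, then in $r$, then in $s$.
In a resonant $6$-tuple of boxes of size $1\times1\times\delta$, the first five determine the sixth up to $O(1)$ choices.
So Lemma~\ref{lem:schur} gives, for any pair $(P,Q)$,
\begin{equation}\label{eq:flat}
E_6(1,1,1)\lesssim\delta^{-4}E_6(1,1,\delta).
\end{equation}
The map $\xi\mapsto(\xi_1,\xi_4)$, where subscripts now denote coordinates, sends $(\bt,\bQ(\bt)+\eta)$ to $(r,r^2+O(\delta^2))$.
By \eqref{eq:parabola} and Lemma~\ref{lem:lift},
\[
E_6(1,1,\delta)\lesssim_\epsilon\delta^{-2-\epsilon}E_6(\delta,1,\delta).
\]
Lastly, let $\alpha$ be a box of size $\delta\times1\times\delta$ with center $(r_0,\frac12,t_0)$.
On $2\alpha$ we have $\abs{(r-r_0)(t-t_0)}\le\delta^2$, so the map
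\[
\xi\mapsto(\xi_2,\ \xi_5-t_0\xi_1-r_0\xi_3+r_0t_0)
\]
sends $(\bt,\bQ(\bt)+\eta)$ to $(s,s^2+O(\delta^2))$.
By \eqref{eq:parabola} and Lemma~\ref{lem:lift} again,
\[
E_6(\delta,1,\delta)\lesssim_\epsilon\delta^{-2-\epsilon}E_6(\delta,\delta,\delta).
\]
These three estimates give the second bound in \eqref{eq:goal}, and Theorem~\ref{thm:main} is proved.\qed

\begin{remark}\label{rem:BD}
Conversely, the case $p=6$ of Theorem~\ref{thm:main} implies $\gamma_{r^2}(6)\le\frac13$.
Let $g_I$ be Schwartz functions as in the decoupling inequality for the parabola.
For a cube $\Box$ with $r$-side $I$ and center $(r_0,s_0,t_0)$, put
\[
f_\Box(x)=g_I(x_1+t_0x_5,x_4)\,\phi_\Box(x_2,x_3,x_5).
\]
Here $\widehat{\phi_\Box}$ is a bump of integral $1$ adapted to the $\delta\times\delta\times\delta^2$ plank formed by the points $(s,t,s^2+r_0(t-t_0)+O(\delta^2))$ near $s=s_0$, $t=t_0$.
Then $\norm{f_\Box}_6^6\approx\delta^{-4}\norm{g_I}_6^6$, and Theorem~\ref{thm:main} applies to the $f_\Box$ by Lemma~\ref{lem:lift}.
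On the plane $x_2=x_3=x_5=0$, the sum $\sum f_\Box$ equals $\delta^{-2}\sum g_I$.
Its Fourier support is bounded, so Bernstein's inequality gives
\[
\norm[\Big]{\sum g_I}_6\lesssim\delta^2\norm[\Big]{\sum f_\Box}_6\lesssim_\epsilon\delta^{-1/3-\epsilon}\Big(\sum\norm{g_I}_6^6\Big)^{1/6}.
\]
\end{remark}

\section{The other degenerate pairs}\label{sec:other}

This section and the next complete the proof of Theorem~\ref{thm:class}.
Apart from some shortcuts, the arguments follow \cite[Sections 2, 3, and 6]{GORYZ23}.

\subsection{Normal forms}
Suppose that \eqref{eq:factor} fails, say $(P,Q)=(\ell_0\ell_1,\ell_0\ell_2)$.
The linear forms $\ell_0,\ell_1,\ell_2$ are independent, since no variable can be omitted.
Hence $(P,Q)\equiv(rs,rt)$.
This pair satisfies \eqref{eq:det}, because $\nabla(rs)\times\nabla(rt)=(r^2,-rs,-rt)$.
In particular, \eqref{eq:det} and \eqref{eq:factor} cannot both fail.

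Now suppose that \eqref{eq:det} fails, and choose coordinates in which $w=(1,0,0)$.
Then the matrix of linear forms
\[
\begin{pmatrix}\partial_sP&\partial_sQ\\ \partial_tP&\partial_tQ\end{pmatrix}
\]
has determinant zero.
By unique factorization, its rows or its columns are linearly dependent over $\R$.
Dependent rows would let us omit a variable.
So the columns are dependent, and some combination of $P$ and $Q$ equals $r^2$.
Thus $(P,Q)\equiv(r^2,q(s,t)+r\ell(s,t))$ with $\ell$ linear, and $q\ne0$ by \eqref{eq:factor}.
We diagonalize $q$, complete squares, and discard multiples of $r^2$.
If $q$ has rank $2$, we arrive at $(r^2,s^2\pm t^2)$.
If $q$ has rank $1$, we arrive at $(r^2,s^2+crt)$.
Here $c\ne0$ because $t$ cannot be omitted, and we rescale $t$ to make $c=1$.

\subsection{The pairs $(r^2,s^2\pm t^2)$}
Apply Lemma~\ref{lem:lift} first with $\xi\mapsto(\xi_1,\xi_4)$ and \eqref{eq:parabola}, and then with $\xi\mapsto(\xi_2,\xi_3,\xi_5)$ and \eqref{eq:two-var}.
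This gives the exponents $\frac14+\frac12=\frac34$ at $p=4$ and $\frac13+1=\frac43$ at $p=6$.
Lemma~\ref{lem:interp} now yields the same bounds as in \eqref{eq:main}.

\subsection{The pair $(rs,rt)$}
We use the equivalent pair $(rs,r^2+rt)$.
By Lemma~\ref{lem:interp} with the exponents $2,6,\infty$, it suffices to prove the second bound in \eqref{eq:goal}.
By \eqref{eq:flat}, this reduces to
\begin{equation}\label{eq:rsrt}
E_6(1,1,\delta)\lesssim_\epsilon\delta^{-4-2\epsilon}E_6(\delta,\delta,\delta).
\end{equation}
We argue by iteration, as in \cite[Theorem 2.2]{GZ20}.
Let $L\ge2$ be a power of $2$, and consider a box of size $\rho\times\rho\times\delta$ with $L^2\delta\le\rho\le1$.
Using \eqref{eq:galilean}, we move its corner to the origin.
On the doubled box we then have $rt/\rho^2=O(L^{-2})$.
Apply Lemma~\ref{lem:lift} at scale $1/L$, with the map $\xi\mapsto(\xi_1/\rho,\xi_2/\rho,\xi_4/\rho^2,\xi_5/\rho^2)$ and the last bound in \eqref{eq:two-var}.
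We obtain
\[
E_6(\rho,\rho,\delta)\le C_\epsilon L^{4+\epsilon}E_6(\rho/L,\rho/L,\delta).
\]
Fix $L$ with $L^\epsilon\ge C_\epsilon$, and iterate from $\rho=1$ until $\rho<L^2\delta$.
The remaining boxes contain at most $L^4$ cubes each, so H\"older's inequality gives \eqref{eq:rsrt}.

\section{Lower bounds}\label{sec:lower}

Put $N=1/\delta$ and $e(z)=e^{2\pi iz}$.
For coefficients $a_k$ indexed by $k\in\{0,\dots,N-1\}^3$, let
\[
S(x)=\sum_ka_k\,e\big(k_1x_1+k_2x_2+k_3x_3+P(k)x_4+Q(k)x_5\big).
\]
Let $c>0$ be small in terms of $P$ and $Q$.
Choose a Schwartz function $\psi$ whose Fourier transform is non-negative, has integral $1$, and is supported in $[0,c]^5$.
Then $\abs{\psi}\ge\frac12$ on $[0,1]^5$.
For $\Box=\delta k+[0,\delta]^3$, the function
\[
f_\Box(x)=a_k\,e\big(x\cdot(\delta k,\delta^2P(k),\delta^2Q(k))\big)\,\psi(\delta^2x)
\]
has Fourier support in $U_\Box$.
Insert these functions in \eqref{eq:def} and restrict the left-hand side to $[0,N^2]^5$.
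Since $S$ is periodic in $x_1,x_2,x_3$, we get
\begin{equation}\label{eq:expsum}
\norm{S}_{L^p([0,1]^5)}\lesssim\Dec_{P,Q}(\delta,p)\,\norm{a}_{\ell^p}.
\end{equation}
The lower bounds in Theorem~\ref{thm:class} now come from four examples.
In the first three we take $a_k=1$, so that $\norm{a}_{\ell^p}=N^{3/p}$.
\begin{enumerate}
\item We have $\norm{S}_p\ge\norm{S}_2=N^{3/2}$. Hence $\gamma_{P,Q}(p)\ge\frac32-\frac3p$.
\item We have $\abs{S}\gtrsim N^3$ on $[0,c/N]^3\times[0,c/N^2]^2$. Hence $\gamma_{P,Q}(p)\ge3-\frac{10}p$.
\item Let $P=r^2$. For $x_2,x_3\in[0,c/N]$, $x_5\in[0,c/N^2]$, and any $x_4$, the function $x_1\mapsto S(x)$ has $N$ Fourier coefficients of modulus $\gtrsim N^2$. Its $L^2$ norm is thus $\gtrsim N^{5/2}$, and $\norm{S}_p\gtrsim N^{5/2-4/p}$. Hence $\gamma_{P,Q}(p)\ge\frac52-\frac7p$.
\item Let $(P,Q)=(rs,rt)$. Take $a_k=1$ if $k_1=0$, and $a_k=0$ otherwise. Then $\norm{a}_{\ell^p}=N^{2/p}$, and $\abs{S}\gtrsim N^2$ whenever $x_2,x_3\in[0,c/N]$. Hence $\gamma_{P,Q}(p)\ge2-\frac4p$.
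\end{enumerate}
Together with \eqref{eq:DGS}, Theorem~\ref{thm:main}, and Section~\ref{sec:other}, this proves Theorem~\ref{thm:class}.

\appendix
\section{Facts about decoupling inequalities}

The two lemmas below are standard; compare \cite[Appendix A]{GORYZ23}.
We will use that decoupling inequalities are unchanged by invertible affine maps of frequency space.
One such map is
\begin{equation}\label{eq:galilean}
(\bt,\zeta)\mapsto\big(\bt+\ba,\ \zeta+D\bQ(\ba)\bt+\bQ(\ba)\big),
\end{equation}
which sends $(\bt,\bQ(\bt)+\eta)$ to $(\bt+\ba,\bQ(\bt+\ba)+\eta)$.

\subsection{Enlarging and lifting}

\begin{lemma}\label{lem:lift}
Let $2\le p<\infty$, $\gamma>\gamma_{\bQ}(p)$, and $A\ge1$.
Let $c_i\in[-A,A]^d$ be $\delta/A$-separated points, and let $\pi\colon\R^m\to\R^{d+n}$ be an affine surjection.
If $g_i$ are Schwartz functions on $\R^m$ with
\[
\pi(\supp\widehat{g_i})\subset\{(\bt,\bQ(\bt)+\eta):\abs{\bt-c_i}\le A\delta,\ \abs{\eta}\le A\delta^2\},
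\]
then $\norm{\sum_ig_i}_p\lesssim\delta^{-\gamma}(\sum_i\norm{g_i}_p^p)^{1/p}$, with a constant depending only on $\bQ,p,\gamma,A$.
\end{lemma}

\begin{proof}
After an affine change of frequency variables, $\pi$ is the projection onto the first $d+n$ coordinates.
Freezing the other spatial variables and using Fubini's theorem, we may assume that $\pi$ is the identity.

Let $\delta'\in[4A\delta,8A\delta)$ be dyadic.
If $\delta'\ge1$, there are $O_A(1)$ functions and the claim is trivial.
Otherwise, each cube $c_i+[-A\delta,A\delta]^d$ lies in a cell of one of the $2^d$ grids $\delta'(\Z^d+\omega)$, $\omega\in\{0,\frac12\}^d$.
Each cell contains $O_A(1)$ of the points $c_i$.
So the $g_i$ split into $O_A(1)$ families, each of which lies over distinct cubes of a translate of $\Part(\delta')$.
To each family we apply \eqref{eq:galilean} and then \eqref{eq:def} at scale $\delta'$.
\end{proof}

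\subsection{Interpolation}
Here $d=3$, $n=2$, and $\Dec^*$ is as in Notation~\ref{not:E}.

\begin{lemma}\label{lem:interp}
Let $2\le p_0\le p_1<\infty$, $0\le\theta\le1$, and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$. Then
\[
\Dec_{\bQ}(\delta,p)\lesssim\Dec^*(\delta,p_0)^{1-\theta}\,\Dec^*(\delta,p_1)^\theta .
\]
The same holds for $p_1=\infty$, with $\delta^{-3}$ in place of $\Dec^*(\delta,p_1)$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ that is supported in $[-1,1]^3\times[-2,2]^2$ and equals $1$ near $[-\frac12,\frac12]^3\times[-1,1]^2$.
For a cube $\Box$ with center $c$, define $K_\Box$ by
\[
\widehat{K_\Box}(\bt,\zeta)=\chi\big(\delta^{-1}(\bt-c),\ \delta^{-2}(\zeta-\bQ(\bt))\big).
\]
This multiplier equals $1$ near $U_\Box$ and is supported in $U_\Box^*$.
By \eqref{eq:galilean} and parabolic scaling, it is an affine image of one fixed function, so $\norm{K_\Box}_1\lesssim1$.

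Consider the operator $T(g_\Box)_\Box=\sum_\Box K_\Box*g_\Box$ from $L^q(\R^5\times\Part(\delta))$ to $L^q(\R^5)$.
For $q<\infty$ its norm is $\lesssim\Dec^*(\delta,q)$, by Young's inequality and the density of Schwartz functions.
For $q=\infty$ its norm is $\lesssim\delta^{-3}$, by the triangle inequality.
Now apply the Riesz--Thorin theorem, and note that $T(f_\Box)_\Box=\sum_\Box f_\Box$ for functions as in \eqref{eq:def}.
\end{proof}

\begin{remark}\label{rem:equiv}
If $(P',Q')=L_2\circ(P,Q)\circ L_1$ with $L_1,L_2$ invertible, then Lemma~\ref{lem:lift} with $\pi(\bt,\zeta)=(L_1\bt,L_2^{-1}\zeta)$ and Lemma~\ref{lem:interp} with $p_0=p_1=p$ give $\gamma_{P',Q'}(p)\le\gamma_{P,Q}(p)$ for $p<\infty$.
Equality follows by symmetry.
For $p=\infty$ both exponents equal $3$, by the triangle inequality and \eqref{eq:expsum}.
\end{remark}

\end{document}
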